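\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\bigo}{\mathcal{O}}
\newcommand{\PP}{\textsc{Perfect Phylogeny}}
\newcommand{\TCG}{\textsc{Triangulating Colored Graphs}}
\newcommand{\TMG}{\textsc{Triangulating Multicolored Graphs}}
\newcommand{\MIS}{\textsc{Multicolor Independent Set}}
\newcommand{\TCMIS}{\textsc{Tree-chained Multicolor Independent Set}}

\newcommand{\prblm}[5]{\par\smallskip
  \noindent\fbox{\begin{minipage}{\dimexpr\linewidth-2\fboxsep-2\fboxrule\relax}
    #1 (#2)\\
    \textbf{Input:} #3\\
    \textbf{Parameter:} #4\\
    \textbf{Question:} #5
  \end{minipage}}\par\smallskip}

\begin{document}
\title{A Short Proof that the Perfect Phylogeny Problem is XALP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof that Perfect Phylogeny is XALP-complete}
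\institute{}
\maketitle

\begin{abstract}
De Vlas proved that \PP{}, \TCG{} and \TMG{} are XALP-complete when the
parameter is the number of genes or colors. This paper gives a simpler proof.
Our reduction from \TCMIS{} outputs a tree with one path attached for each color
class. One direction of its correctness follows from the Helly property of
subtrees and a short induction. For the other direction, the bags of a tree
decomposition can be listed directly. The reduction turns parameter $k$ into at
most $18k+3$, so it also recovers the $f(k)n^{o(k)}$ lower bound under the
Exponential Time Hypothesis.
\end{abstract}


\section{Introduction}\label{sec:intro}

Suppose that several species are each described by the variant they carry of
every gene. An evolutionary tree for them, which may also contain unobserved
ancestors, is a \emph{perfect phylogeny} if the carriers of each variant form a
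connected part of the tree. In such a history no variant has to arise twice. The
problem \PP{} asks whether a tree of this kind exists.

Much of what is known about the problem comes from its graph-theoretic form
\TCG{}. The translation to graphs is due to Buneman~\cite{Bun74} and the
translation back to Kannan and Warnow~\cite{KW92}. NP-completeness was
established in 1992 by Bodlaender, Fellows and Warnow~\cite{BFW92} and by
Steel~\cite{Ste92}.

With the number of variants per gene as the parameter, the problem is fixed
parameter tractable~\cite{KW97}. With the number of genes as the parameter, it
lies in XP~\cite{MWW94} but is $W[t]$-hard for all $t$~\cite{BFHWW00}. In 2023,
de Vlas~\cite{dV23} settled this second case by proving completeness for the
class XALP of Bodlaender et al.~\cite{BGJPP22}. We know of no other proof of
this theorem. Its hardness part encodes each choice by a \emph{zipper gadget}, a
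pair of paths that can interlock at several offsets. The triangulations of a
zipper are classified through a six-part structural proposition, and different
zippers are glued together at selected vertices. Two further lemmas on paths in
tree decompositions give one direction of the reduction. The other direction
builds a decomposition in three stages, with a schedule for the order in which
the zippers advance.

In this paper we prove the same theorem without the classification, the gluing
or the schedule. Three changes make this possible.
\begin{itemize}
  \item A choice is encoded by a single path, its \emph{tape}, and all tapes run
    along one common tree. They are then synchronized with each other from the
    start.
  \item A tape has a separate block for each option. Blocks that are not chosen
    go into side branches of the decomposition, where they meet no other tape.
    All tapes can therefore advance simultaneously.
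  \item We never describe a whole triangulation. The Helly property supplies one
    suitable bag for each relevant edge of the common tree, and the solution is
    read off from these bags.
\end{itemize}

Several ingredients come from earlier work. From de Vlas~\cite{dV23} we take the
starting problem, the use of multicolored vertices, the idea of keeping two
paths in step by a periodic coloring, and the use of one extra color to detect
conflicts. Laying out selection gadgets along a subdivided copy of the input
tree goes back to Bodlaender, Groenland and Jacob~\cite{BGJ24}. Concatenating
one block per option is familiar from hardness proofs for string problems, see
for example~\cite{FGN06}. The membership proof and the translations between the
three problems are compact versions of known arguments, included to make the
proof complete.


\section{Definitions and Preliminary Results}\label{sec:prelims}

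We write $n$ for the input size and $k$ for the parameter. By a \emph{log-space
reduction} we mean a many-one reduction that uses $\bigo(\log n)$ working space
and whose new parameter is bounded by a computable function of $k$. The first of
our three problems is the following.

\prblm{\PP}{PP}{A set of genes, each with its own set of variants, and a set $S$
of species. A species consists of one variant of every gene.}{The number of
genes.}{Is there a tree whose nodes are species, among them all members of $S$,
in which the nodes carrying any given variant are connected?}

\subsubsection{Triangulated and Colored Graphs.}
In a \emph{multicolored} graph each vertex has a set of colors, which may be
empty. In a \emph{colored} graph each vertex has exactly one. A graph is
\emph{triangulated} if it has no induced cycle of length four or more. A
\emph{proper triangulation} of a multicolored graph $G$ is a triangulated
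supergraph on the same vertices in which adjacent vertices never share a color.

\prblm{\TMG}{TMG}{A multicolored graph $G$.}{The number of colors.}{Does $G$
have a proper triangulation?}

The problem \TCG{} (TCG) is the restriction of TMG to colored graphs. We prove
the following version of the equivalences from~\cite{Bun74,KW92,dV23} in
Appendix~\ref{sec:equiv}.

\begin{proposition}\label{prop:equiv}
  The problems PP, TCG and TMG reduce to each other by log-space reductions that
  increase the parameter by at most an additive constant.
\end{proposition}

\begin{definition}[Rainbow Decomposition]
  A \emph{tree decomposition} of $G$ consists of a tree and a nonempty subtree
  $T_v$ for every vertex $v$ of $G$, such that the subtrees of adjacent vertices
  intersect. The \emph{bag} of a node $x$ is the set $\{v : x\in T_v\}$. A set
  of vertices is \emph{rainbow} if no two of its members share a color. A
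  \emph{rainbow decomposition} is a tree decomposition in which every bag is
  rainbow.
\end{definition}

Given a tree decomposition, we say that two vertex sets \emph{touch} if some bag
meets both. In particular, two sets touch if they intersect or are joined by an
edge. A vertex set is \emph{connected} if it is nonempty and induces a connected
subgraph. We need two classical facts.

\begin{proposition}\label{prop:basic}
  Let $G$ be a multicolored graph.
  \begin{enumerate}[label=(\roman*)]
    \item\label{it:gavril} $G$ has a proper triangulation if and only if it has
      a rainbow decomposition.
    \item \emph{(Helly property.)} If some connected sets pairwise touch in a
      tree decomposition of $G$, then a single bag meets all of them.
  \end{enumerate}
\end{proposition}
\begin{proof}
  A graph is triangulated exactly when it is the intersection graph of a family
  of subtrees of a tree~\cite{Bun74,Gav74}. Applied to the supergraphs of $G$,
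  this is~(i). For~(ii), the nodes whose bags meet a given connected set form a
  subtree, and pairwise intersecting subtrees of a tree have a common
  node~\cite[Chapter~4]{Gol80}.
  \qed
\end{proof}

\subsubsection{XALP.}
A parameterized problem belongs to XALP if, for some computable function $f$, a
nondeterministic Turing machine with an auxiliary stack solves it in
$f(k)n^{\bigo(1)}$ time and $f(k)\log n$ space, where the stack does not count
towards the space~\cite{BGJPP22}. The class is closed under log-space
reductions. Our starting point is the following problem, which was shown to be
XALP-complete in~\cite{BGJPP22}. We speak of its \emph{classes} in order to
reserve the word ``color'' for TMG.

\prblm{\TCMIS}{TCMIS}{A binary tree $T$ and a graph $H$ whose vertices are
partitioned into classes. Each class is placed at a node of $T$, and the two
ends of any edge of $H$ are placed at equal or adjacent nodes.}{The largest
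number of classes placed at one node.}{Does $H$ have an independent set with
exactly one vertex in every class?}


\section{Main Results}\label{sec:main}

The next two theorems are proved in Sections~\ref{sec:membership}
and~\ref{sec:hardness}, respectively.

\begin{theorem}\label{thm:member}
  \TCG{} belongs to XALP.
\end{theorem}

\begin{theorem}\label{thm:hard}
  There is a log-space reduction from TCMIS to TMG that maps an instance with
  parameter $k$ to a graph with at most $18k+3$ colors.
\end{theorem}

\begin{theorem}[Main Result, first proved in~\cite{dV23}]\label{thm:main}
  Each of \PP{}, \TCG{} and \TMG{} is XALP-complete.
\end{theorem}
\begin{proof}
  Proposition~\ref{prop:equiv} carries both the membership from
  Theorem~\ref{thm:member} and the hardness from Theorem~\ref{thm:hard} to all
  three problems.
  \qed
\end{proof}

The reduction in~\cite{dV23} uses $49k+1$ colors. Since ours is linear as well,
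it gives the same lower bound on the running time.

\begin{corollary}
  Unless the Exponential Time Hypothesis fails, none of the three problems has
  an algorithm with running time $f(k)n^{o(k)}$ for a computable $f$.
\end{corollary}
\begin{proof}
  Under this hypothesis, \MIS{} has no such
  algorithm~\cite[Chapter~14]{CFK15}. That problem is TCMIS on a one-node tree,
  and our reductions take polynomial time and change the parameter linearly.
  \qed
\end{proof}


\section{XALP Membership of \TCG{}}\label{sec:membership}

We use the usual recursion on components~\cite{ACP87,MWW94}. As
in~\cite{BGJ24,dV23}, it fits in small space by Reingold's theorem that
reachability in undirected graphs is decidable in logarithmic
space~\cite{Rei08}. For a vertex set $C$, let $N(C)$ be the set of vertices
outside $C$ that have a neighbor in $C$.

\begin{proof}[of Theorem~\ref{thm:member}]
  The machine calls the following procedure on every component of $G$, and
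  accepts if no call rejects.
  \begin{quote}
    Given a connected set $C$, guess a vertex $v\in C$. Reject if
    $N(C)\cup\{v\}$ is not rainbow. Otherwise, call the procedure on every
    component $C'$ of $G[C\setminus\{v\}]$.
  \end{quote}
  Note that $N(C')\subseteq N(C)\cup\{v\}$.

  Suppose that $G$ has a rainbow decomposition. The machine can maintain the
  invariant that $N(C)$ lies in a bag, which holds initially because $N(C)$ is
  empty. Indeed, under the invariant, $C$ and the singletons from $N(C)$
  pairwise touch. By the Helly property, some bag contains $N(C)$ and a vertex
  $v\in C$. Guessing this $v$ passes the test and preserves the invariant.

  Conversely, take an accepting run and give each call the rainbow bag
  $N(C)\cup\{v\}$. Every vertex is guessed by exactly one call. If it lies in
  the bag of any other call, then it also lies in the bag of that call's parent,
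  so its bags are connected. For an edge $uw$, the deepest call whose set
  contains both ends guesses one of them, say $u$. The call that guesses $w$ is
  a descendant of that call, so it has $u\in N(C)$ and its bag contains the
  edge. Joining the recursion trees of the components of $G$ into one tree gives
  a rainbow decomposition.

  Finally, $C$ is a component of $G-N(C)$, so it can be stored as one of its
  vertices together with the at most $k$ vertices of $N(C)$. From this
  description, Reingold's algorithm tests membership in $C$ and lists the
  descriptions of the sets $C'$ in polynomial time and $\bigo(k\log n)$ space.
  Pending calls wait on the stack. There are at most $n$ calls, since they guess
  different vertices.
  \qed
\end{proof}


\section{Tapes and Gadgets}\label{sec:tape}

This section introduces the gadget that selects one element from a set. We begin
with a lemma that applies both to the tapes and to the tree along which they
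run.

\begin{lemma}\label{lem:cut}
  Fix a rainbow decomposition of $G$. Let the tree $F$ be a subgraph of $G$ in
  which every vertex has one of two given colors, and let $f$ be an edge of $F$.
  If a bag meets both components of $F-f$, then its vertices in $F$ are exactly
  the two ends of $f$.
\end{lemma}
\begin{proof}
  No bag contains three vertices of $F$, since two of them would share a color.
  Let $u$ and $w$ be vertices of the given bag in different components of $F-f$.
  If $uw\neq f$, then the path from $u$ to $w$ in $F$ has a nonempty interior
  $I$. The disjoint connected sets $\{u\}$, $I$ and $\{w\}$ pairwise touch, so
  the Helly property gives a bag with three vertices of $F$, a contradiction.
  \qed
\end{proof}

\begin{definition}[Tape Gadget]
  Let $X$ be a nonempty finite set and let $p_0p_1\cdots p_L$ be a path, called
  the \emph{track}, whose length $L$ is a positive multiple of $3$. For every
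  $v\in X$, create a path $v_0v_1\cdots v_{L-1}$, the \emph{block} of $v$. Link
  the blocks, in any order, into one path $Q$ by adding an edge from the last
  vertex of each block to the first vertex of the next. This path is the
  \emph{tape}. Join its first vertex to $p_0$ and its last vertex to $p_L$.

  The gadget uses a \emph{palette} of six colors $a_0,a_1,c_0,c_1,c_2,s$, where
  the indices of $c$ are read modulo $3$.
  \begin{itemize}
    \item The colors $a_0$ and $a_1$ alternate along $Q$.
    \item Each $v_i$ gets $c_i$, and each $p_i$ with $0<i<L$ gets $c_{i+1}$.
    \item The vertex $p_1$ and each $v_i$ with $i\in\{4,7,10,\dots\}$ get $s$.
  \end{itemize}
  For a track edge $f=p_ip_{i+1}$ we also write $v_f$ for $v_i$. All track edges
  except the first and the last are called \emph{inner}.
\end{definition}

\begin{figure}[t]
  \centering
  \begin{tikzpicture}[x=0.95cm,y=1cm,
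      vx/.style={circle,thick,draw,fill=white,inner sep=0pt,
                 minimum size=0.55cm,font=\scriptsize}]
    \foreach \i/\col in {0/c_0,1/c_1,2/c_2,3/c_0,4/c_1s,5/c_2}{
      \node[vx,label=below:{$u_{\i}$}] (u\i) at (\i,0) {$\col$};
      \node[vx,label=below:{$v_{\i}$}] (v\i) at (6+\i,0) {$\col$};
    }
    \node[vx,label=above:{$p_0$}] (p0) at (5.5,2) {};
    \node[vx,label=above:{$p_6$}] (p6) at (11.5,2) {};
    \foreach \i/\col in {1/c_2s,2/c_0,3/c_1,4/c_2,5/c_0}{
      \node[vx,label=above:{$p_{\i}$}] (p\i) at (5.5+\i,2) {$\col$};
    }
    \draw[thick] (p0)--(p1)--(p2)--(p3)--(p4)--(p5)--(p6);
    \draw[thick] (u0)--(u1)--(u2)--(u3)--(u4)--(u5)--(v0)--(v1)--(v2)
                 --(v3)--(v4)--(v5)--(p6);
    \draw[thick] (p0) to[bend right=15] (u0);
    \foreach \i in {1,...,5}{\draw[dashed] (p0)--(u\i);}
    \draw[dashed] (p0)--(v0)--(p1)--(v1)--(p2)--(v2)--(p3)--(v3)--(p4)
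                  --(v4)--(p5)--(v5);
  \end{tikzpicture}
  \caption{The tape gadget for $X=\{u,v\}$ and $L=6$, with $a_0$ and $a_1$ not
  shown. The dashed edges form a proper triangulation that selects $v$.}
  \label{fig:tape}
\end{figure}

Figure~\ref{fig:tape} shows the intended way to select $v$: its block runs along
the track, and the rest of the tape is joined to $p_0$ or $p_L$. The resulting
triangles have the forms
\begin{equation}\label{eq:triangles}
  \{p_i,p_{i+1},v_i\},\qquad \{p_i,v_{i-1},v_i\},\qquad
  \{p_0,q,q'\},\qquad \{p_L,q,q'\},
\end{equation}
where $qq'$ is an edge of $Q$. None of these sets repeats a color of the
palette. For the $a$- and $c$-colors this is immediate, using $3\mid L$ where
two blocks meet. For $s$, note that $v_0$ and $v_1$ do not have it and that no
two adjacent tape vertices do.

In the other direction, $s$ forces the tape to start at the beginning of a
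block, and the $c$-colors then force it to advance by one vertex per track edge.

\begin{proposition}\label{prop:tape}
  Fix a rainbow decomposition of a graph that contains a tape gadget, possibly
  with additional colors. For each inner edge $f$, let $B_f$ be a bag that
  contains both ends of $f$ and meets the tape. Then there is a $v\in X$ such
  that $v_f\in B_f$ for every inner edge $f$.
\end{proposition}
\begin{proof}
  For $1\le i\le L-2$, pick a tape vertex $q_i\in B_{p_ip_{i+1}}$. As $p_i$ and
  $p_{i+1}$ have the colors $c_{i+1}$ and $c_{i+2}$, the vertex $q_i$ has the
  color $c_i$. Moreover, $q_1$ shares a bag with $p_1$ and so does not have the
  color $s$. Hence $q_1=v_1$ for some $v\in X$.

  Now let $2\le i\le L-2$ and assume that $q_{i-1}=v_{i-1}$. The vertex $p_i$
  shares a bag with $q_{i-1}$ and a bag with $q_i$. So if $g$ is an edge of $Q$
  between these two vertices, then $\{p_i\}$ and the two components of $Q-g$
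  pairwise touch. By the Helly property and Lemma~\ref{lem:cut}, some bag
  contains $p_i$ and both ends of $g$. The part of $Q$ from $q_{i-1}$ to $q_i$
  therefore avoids the color $c_{i+1}$ of $p_i$. Both $v_{i-2}$ and $v_{i+1}$
  have this color, so $q_i\in\{v_{i-1},v_i\}$. Since $q_i$ has the color $c_i$,
  it equals $v_i$.
  \qed
\end{proof}


\section{XALP-hardness of \TMG{}}\label{sec:hardness}

We now prove Theorem~\ref{thm:hard}. Each class receives a tape gadget. Each
edge of $H$ receives a place on the tracks where selecting both of its ends
would repeat a color.

Let $(T,H)$ be an instance of TCMIS with parameter $k$. We may assume that no
class is empty and that no edge lies within a class. Let $e_1,\dots,e_m$ be the
edges of $H$. Root $T$ so that every node has at most two children, and then add
a new root, without classes, above the old one. The multicolored graph $G$ is
defined as follows.

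\begin{description}
  \item[Trunk.] Replace each node $t$ by a path $R_t$ on $3m+2$ vertices, and
    join its last vertex to the first vertex of the path of each child of $t$.
    The resulting tree $R$ is the \emph{trunk}. Root it at the first vertex of
    the root's path, and color its vertices $b_0$ or $b_1$ by the parity of
    their depth.

  \item[Tapes.] For each class $X$, placed at a node $t$ with parent $t'$, add a
    tape gadget for $X$ whose track is $R_{t'}$ followed by $R_t$. This track
    runs downwards in $R$ and has length $L=6m+3$. Call the tape $Q_X$.

  \item[Palettes.] Label the root of $T$ with $0$, and label the children of a
    node with label $\lambda$ with $\lambda+1$ and $\lambda+2$, modulo $3$. Take
    $3k$ disjoint palettes, and use palette $(\lambda,j)$ for the $j$-th class
    at a node with label $\lambda$. Two tracks share a vertex only if their
    nodes are equal, adjacent or siblings. Hence \emph{gadgets whose tracks share
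    a vertex have different palettes}.

  \item[Checkpoints.] For each edge $e_j=uv$, let $t$ be the higher of the
    (possibly equal) nodes at which $u$ and $v$ are placed. The tracks of both
    their classes contain $R_t$. The \emph{checkpoint} of $e_j$ is the $2j$-th
    edge $f$ of $R_t$, which is an inner edge of both tracks. Give $u_f$ and
    $v_f$ an additional color $d$, the same for all $j$. Note that
    \emph{checkpoints of different edges share no vertex}.
\end{description}

There are at most $2+6\cdot 3k+1=18k+3$ colors and
$\bigo\bigl((|V(T)|+|V(H)|)(m+1)\bigr)$ vertices. Parents in $T$ can be found by
reachability tests, and depths and labels by walking up to the root. Everything
else needs a constant number of counters, so $G$ is computable in logarithmic
space. By Proposition~\ref{prop:basic}\ref{it:gavril}, it remains to show that
$G$ has a rainbow decomposition if and only if $(T,H)$ has a solution.

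\subsubsection{First Direction.}
Fix a rainbow decomposition of $G$. Let $f$ be an inner edge of at least one
track. We first find a single bag $B_f$ that serves all such tracks.

Let $A$ be the set of proper ancestors in $R$ of the upper end of $f$. Consider
the two components of $R-f$, together with the set $A\cup V(Q_X)$ for every
class $X$ whose track has $f$ as an inner edge. Such a track starts in $A$ and
ends in the lower component. Thus $A\cup V(Q_X)$ is connected and has an edge to
the lower component, and the same is true of the upper component. All sets other
than the lower component contain the nonempty set $A$. So the sets pairwise
touch, and by the Helly property one bag $B_f$ meets them all. By
Lemma~\ref{lem:cut}, the trunk vertices in $B_f$ are exactly the ends of $f$. In
particular $B_f$ misses $A$, so it meets each of these tapes $Q_X$.

Apply Proposition~\ref{prop:tape} with these bags to every gadget. This selects
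one vertex from each class. If both ends of an edge $uv$ of $H$ were selected,
then for its checkpoint $f$ the bag $B_f$ would contain both $u_f$ and $v_f$.
These share the color $d$, so the selected vertices are independent.

\subsubsection{Second Direction.}
Let $W$ be a solution of $(T,H)$. For an edge $f$ of $R$, put
\[
  W_f=\{v_f : v\in W \text{ and $f$ lies on the track of the class of $v$}\}.
\]
Subdivide every edge of $R$ once. The nodes of the resulting tree are the
vertices $p$ and the edges $f$ of $R$, and we give them the bags
\[
  D_p=\{p\}\cup\bigcup_{f\ni p}W_f
  \qquad\text{and}\qquad
  D_f=f\cup W_f ,
\]
where an edge is regarded as the set of its two ends. Next, consider each
$v\in W$, with track $p_0\cdots p_L$. For every edge $qq'$ of its tape that
comes before $v_0$, create a \emph{side bag} $\{p_0,q,q'\}$. Arrange these bags
in a path, in tape order, and attach the one containing $v_0$ to $D_{p_0}$.
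Symmetrically, the tape edges after $v_{L-1}$ give a path of side bags
$\{p_L,q,q'\}$ attached to $D_{p_L}$. Either path may be empty.

This is a tree decomposition. A trunk vertex $p$ lies in $D_p$, in the
neighboring bags $D_f$, and in the side paths attached to $D_p$. A vertex $v_i$
with $v\in W$ lies in $D_{p_i}$, $D_{p_ip_{i+1}}$ and $D_{p_{i+1}}$, and
possibly in one side bag adjacent to these. Any other tape vertex lies in one
side bag or in two consecutive ones. Trunk edges are covered by the bags $D_f$,
and an edge $v_{i-1}v_i$ with $v\in W$ by $D_{p_i}$. The remaining edges of a
gadget are covered by its side bags, $D_{p_0}$ and $D_{p_L}$.

Finally, we check that no bag repeats a color.
\begin{itemize}
  \item \emph{The colors $b_0$ and $b_1$.} Each bag contains either one trunk
    vertex or two adjacent ones.
  \item \emph{The color $d$.} It occurs in $W_f$ only if $f$ is a checkpoint,
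    and then at most once because $W$ is independent. Since a trunk vertex lies
    on at most one checkpoint, this settles the bags $D_f$ and $D_p$. Since
    checkpoints are disjoint inner edges, no two adjacent tape vertices have the
    color $d$, which settles the side bags.
  \item \emph{The palettes.} Let $p$ be the highest trunk vertex of the bag. A
    gadget does not color the first vertex of its track, so every gadget that
    colors a vertex of the bag has $p$ on its track. These gadgets therefore
    have different palettes. Each of them meets the bag in a subset of one of
    the sets~\eqref{eq:triangles}, where its palette has no repetition.
\end{itemize}
The decomposition is thus rainbow, and Theorem~\ref{thm:hard} follows.
\qed


\section{Future Research}\label{sec:future}

The factor $18$ comes from three labels and six colors per palette, and we have
not tried to minimize it. De Vlas~\cite{dV23} suggested that the Strong
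Exponential Time Hypothesis should exclude running times such as
$f(k)n^{k-\epsilon}$. Our reduction does not show this. A proof along the present
lines would need tapes that share almost all of their colors, so that each
further tape costs about one new color.


\appendix

\section{Equivalence of the Three Problems}\label{sec:equiv}

Here we prove Proposition~\ref{prop:equiv}. As TCG is a special case of TMG, it
suffices to reduce PP to TCG and TMG to PP. The first reduction is
Buneman's~\cite{Bun74}. The second adapts the known reduction from TCG to
PP~\cite{KW92} to multicolored graphs. Both clearly run in logarithmic space.

Both use the following \emph{labeling} of a rainbow decomposition. For each
color $c$ in use, the subtrees $T_v$ of the vertices with color $c$ are
disjoint. Grow them, one adjacent node at a time, until they partition the tree,
and let the $c$-label of a node be the vertex whose part contains it. This is
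done separately for each color. The nodes with a given $c$-label are then
connected. Moreover, if $v$ has color $c$, then every node whose bag contains
$v$ has $c$-label $v$.

We may also allow a species to occur more than once in a perfect phylogeny. Its
occurrences form an intersection of subtrees, hence a subtree, which can be
contracted to one node.

\subsubsection{From PP to TCG.}
The vertices are the variants that occur in $S$, each colored by its gene. Two
variants are adjacent if some species of $S$ has both. In a perfect phylogeny,
the subtrees of these variants form a rainbow decomposition. Conversely, the
labeling of a rainbow decomposition turns every node into a species in such a
way that each variant is connected. A species of $S$ is a clique, so it lies in
a bag by the Helly property. The node of that bag is labeled with this species.

\subsubsection{From TMG to PP.}
If two adjacent vertices share a color, output a fixed no-instance. Otherwise,
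delete the isolated vertices and take one gene for each color still in use. For
every edge $e$, create a species $\sigma_e$. Its variant of gene $c$ is the end
of $e$ that has color $c$ if there is one, and otherwise a new variant that is
used nowhere else. A vertex with several colors counts as a separate variant of
each of these genes.

Given a perfect phylogeny, let $T_v$ be the smallest subtree that contains all
$\sigma_e$ with $v\in e$. The subtrees of the two ends of $e$ meet in
$\sigma_e$. If $v$ has color $c$, then every node of $T_v$ carries variant $v$
of gene $c$, because this variant is connected. Vertices that share a color thus
have disjoint subtrees, and we have a rainbow decomposition.

Conversely, label a rainbow decomposition as above. For every edge $e$, attach
$\sigma_e$ as a new leaf to a node whose bag contains $e$. Each variant of
$\sigma_e$ either occurs at that node or occurs nowhere else. All variants
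therefore remain connected, and the result is a perfect phylogeny.
\qed

\end{document}
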